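\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\title{Fractal dimensions of the graph and images\\ of a general Gaussian process}
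\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimensions of the graph of a Gaussian process are known when its increments obey a scaling law, and for a few irregular families such as multifractional Brownian motion and fractional Brownian motion with drift. We determine them without any structural assumption. For every continuous Gaussian field with independent coordinates, whatever its mean and covariance, we give the almost sure Hausdorff, packing and box dimensions of the graph and of the image of a compact set. The formulas involve only the expected oscillations of the coordinates. They yield a comparison principle of Slepian type for dimensions, an explicit formula for all processes with stationary increments and, for rough fields, the dimension of level sets. An example shows that the lower bounds cannot come from a deterministic measure on the parameter set. We obtain them from a random measure adapted to the path.
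\end{abstract}

\noindent\textbf{AMS subject classifications:} 60G15, 60G17, 60G22, 28A80.\\
\textbf{Keywords:} box dimension, Gaussian field, Hausdorff dimension, multifractional Brownian motion, optimal transport.

\section{Introduction}

The Hausdorff dimension of the Brownian graph was computed by Taylor \cite{Tay}. The same question has since been answered for many Gaussian processes. Orey \cite{Ore} and Adler \cite{Adl} treated processes and fields having an index, and Cuzick \cite{Cuz} and Xiao \cite{X95} allowed each coordinate its own index. Kahane \cite{Kah} studied images of fractal sets, and Xiao \cite{X97} their packing dimension. Peltier and L\'evy V\'ehel \cite{PLV} dealt with multifractional Brownian motion (mBm) when the Hurst function is regular. We refer to \cite{X09} for anisotropic fields and for a survey.

These results rest on an assumption which has, at least locally and in each direction, the form
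\begin{equation}
 \|X^j_s-X^j_t\|_{L^2}=|s-t|^{H_j+o(1)}\quad\text{as }|s-t|\to0. \tag{$\mathcal H_0$}
\end{equation}
A covering by small boxes then gives an upper bound, and the expected energy of a deterministic measure gives the matching lower bound.

Much less is known when $\mathcal H_0$ fails. Herbin, Arras and Barruel \cite{HAB} bounded the dimensions of a general Gaussian field by means of two local exponents, but their bounds need not agree. Hakiki and Viens \cite{HV} replaced the power in $\mathcal H_0$ by a more general function of $|s-t|$. Two irregular families are completely understood. The first is fractional Brownian motion (fBm) with an arbitrary drift, treated by Peres and Sousi \cite{PS}; see also \cite{CPS,EH}. The second is mBm with an arbitrary continuous Hurst function $H$, for which Balan\c ca \cite{Bal} proved that the local dimension of the graph at $t\ne0$ is
\begin{equation}\label{eq:bal}
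 \dim_{\mathrm H,t}\gr(X)=1+H(t)\bigl(\Delta(t)-1\bigr).
\end{equation}
Here $\Delta(t)$ is the local Hausdorff dimension of the graph of $H$ for the metric $\max(|u-v|^{H(t)},|x-y|)$. Balan\c ca noticed that the two families obey the same formula, although the irregularity lies in the mean for one and in the covariance for the other.

The purpose of this paper is to solve the problem for all continuous Gaussian processes. Let $X=(X^1,\dots,X^d)$ be a Gaussian field with continuous paths and independent coordinates, indexed by a compact metric space $T$. The means and covariances are arbitrary, and some coordinates may be deterministic. For $A\subset T$ and $\gamma>0$, set
\begin{equation}\label{eq:def}
 w_j(A)=\E\diam X^j(A),\qquad
 N_r(A)=\prod_{j=1}^d\max\Bigl(1,\frac{w_j(A)}r\Bigr),\qquad
 \varphi^\gamma(A)=\inf_{r>0}r^\gamma N_r(A).
\end{equation}
If the numbers $w_j(A)$ are arranged in decreasing order and $k\le\gamma<k+1\le d$, then $\varphi^\gamma(A)=w_{(1)}\cdots w_{(k)}w_{(k+1)}^{\gamma-k}$. This is Falconer's singular value function \cite{F88}. Taking infima over countable covers $(A_i)$ of $E\subset T$, define
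\[
 \cM^\gamma(E)=\inf\sum_i\varphi^\gamma(A_i),\qquad D(E)=\inf\{\gamma>0:\cM^\gamma(E)=0\}.
\]
Our main result, Theorem~\ref{th:haus}, states that for every compact set $E$,
\begin{equation}\label{eq:main}
 \dimH X(E)=D(E)\quad\text{almost surely.}
\end{equation}
When $T\subset\R^N$, the graph $\gr(X,E)$ is the image of $E$ under $t\mapsto(t,X_t)$, which is a field of the same kind. So \eqref{eq:main} gives the dimension of graphs as well. For a real process on an interval and $\gamma\in[1,2]$, the cost of a set $A$ of diameter $\ell$ is $\max(\ell,w(A))\min(\ell,w(A))^{\gamma-1}$. To our knowledge, the result is new even for graphs of stationary real processes. It implies that the dimensions depend only on the $L^2$ distances between values of each coordinate, and that they increase with these distances. This explains Balan\c ca's observation.

The upper bound in \eqref{eq:main} is a first moment estimate. The lower bound is out of reach of the classical method: Example~\ref{ex:stat} is a stationary process whose graph has dimension $2$, although every deterministic measure on the time axis lifts to a measure of dimension at most $1$. One has to find a measure that depends on the path and favours the exceptional times at which the expected oscillations are attained. It must do so at all scales and in all coordinates at once.

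We construct it from three ingredients. The first is the optimal coupling between a Gaussian process and a point of prescribed law, an idea of Fernique \cite{Fer} (see also \cite{Tal}). The second is a coupling of maximal entropy, whose conditional laws are log-concave. We borrow this device from the work of Hua, Song and Tudose on Talagrand's convexity conjecture \cite{HST}, and use it to merge the couplings of the different coordinates. The third is hypercontractivity, which shows that two points sampled from a noisy version of the coupling are almost independent.

Section~\ref{sec:coupling} builds the random measure and Section~\ref{sec:energy} estimates its energy. Section~\ref{sec:dim} contains the results on box, packing and Hausdorff dimensions (Theorems~\ref{th:box} and~\ref{th:haus}), the comparison principle, the case of stationary increments and the level sets (Theorem~\ref{th:level}). It also shows that the independence of the coordinates cannot be dropped. The covering lemmas are collected in Appendix~\ref{sec:app}.

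\section{Coupling the parameter with the noise}\label{sec:coupling}

Throughout, $T$ and $X$ are as in the introduction. We write $m_j=\E X^j$, $Y^j=X^j-m_j$ and
\[
 \delta_j(s,t)=\|Y^j_s-Y^j_t\|_{L^2},\qquad \varrho_j(s,t)=\|X^j_s-X^j_t\|_{L^2}.
\]
The notation $|\cdot|$ stands for the supremum norm and $\|\cdot\|$ for the Euclidean norm. Inequalities between vectors hold coordinate by coordinate, and a number $r$ is identified with $(r,\dots,r)$. Unless stated otherwise, $r\in(0,1/2]$ and $L=\log(1/r)$.

By Jensen's inequality and the symmetry of $Y^j$,
\begin{equation}\label{eq:w}
 \max\bigl(\diam m_j(A),\,2\,\E\sup_AY^j\bigr)\le w_j(A)\le\diam m_j(A)+2\,\E\sup_AY^j .
\end{equation}
In particular $\varrho_j(s,t)\le2w_j(A)$ for $s,t\in A$. We also use Gaussian concentration \cite{Led}. If $h$ is bounded, $\delta_j(s,c)\le u$ on $A$, and $M=\sup_{s\in A}(Y^j_s-Y^j_c-h(s))$, then
\begin{equation}\label{eq:conc}
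 \forall\lambda\in\R;\quad \E e^{\lambda(M-\E M)}\le e^{\lambda^2u^2/2}.
\end{equation}

The dimensions and exponents considered here do not change when $X$ is multiplied by a positive constant. We therefore assume that $\E\sup_T|X^j|\le1/2$ for every $j$. It follows that $\E\sup_T|Y^j|\le1/2$, that $Y^j_t$ has variance at most $1$, and that $w_j\le1$.

For $\rho\in(0,\infty)^d$ and a probability measure $\mu$ on $T$, let
\[
 N_\rho(A)=\prod_j\max\Bigl(1,\frac{w_j(A)}{\rho_j}\Bigr),\qquad
 \kappa_\mu(\rho)=\sup_{A\text{ Borel}}\frac{\mu(A)}{N_\rho(A)}.
\]
Since $w_j\le1$, we have, for $r\le\rho\le\theta$,
\begin{equation}\label{eq:kappa}
 r^d\le\kappa_\mu(\rho)\le\kappa_\mu(\theta)\le\kappa_\mu(\rho)\prod_j\max\Bigl(1,\frac{\min(\theta_j,1)}{\rho_j}\Bigr).
\end{equation}

In the rest of this section, $T$ is finite and $\mu$ charges every point. Then $Y^j_s=\langle\xi^j,y_j(s)\rangle$, where the $\xi^j$ are independent standard Gaussian vectors and $\|y_j(s)-y_j(t)\|=\delta_j(s,t)$. Put $\xi=(\xi^1,\dots,\xi^d)$.

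Fix $j$. By Kantorovich duality \cite[Theorem 5.10]{Vil}, there are a function $h_j$ on $T$ and a coupling of $\xi^j$ with a point $\tau_j$ of law $\mu$ such that, almost surely,
\begin{equation}\label{eq:argmax}
 \tau_j\text{ maximizes }s\mapsto Y^j_s-h_j(s).
\end{equation}
Define
\[
 v_j(s)=\E[\xi^j\mid\tau_j=s],\qquad g_j(s,c)=\langle v_j(s),\,y_j(s)-y_j(c)\rangle .
\]
The first lemma says that this single coupling detects the expected oscillation at every location and every scale.

\begin{lemma}\label{lem:ot}
Let $c\in T$, $x\in\R^d$ and $\theta\ge r$. Let $S$ be the set of points $s$ such that, for every $j$,
\[
 \delta_j(s,c)\le\theta_j,\qquad g_j(s,c)\le\theta_j,\qquad |m_j(s)-x_j|\le\theta_j .
\]
Then $\mu(S)\le CL^{d/2}\kappa_\mu(\theta)$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, we may assume that $\mu(S)\ge r^d$. Let $M_j=\max_{s\in S}(Y^j_s-Y^j_c-h_j(s))$. Jensen's inequality and \eqref{eq:conc} give, for $\lambda>0$,
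\[
 \exp\bigl(\lambda\,\E[\E M_j-M_j\mid\tau_j\in S]\bigr)\le r^{-d}e^{\lambda^2\theta_j^2/2}.
\]
Hence $\E M_j\le\E[M_j\mid\tau_j\in S]+\theta_j\sqrt{2dL}$. On the event $\{\tau_j\in S\}$, the maximum defining $M_j$ is attained at $\tau_j$, by \eqref{eq:argmax}. Thus $\E[M_j\mid\tau_j\in S]$ is the $\mu$-average over $S$ of $g_j(\cdot,c)-h_j$.

It follows that the average of $h_j+\E M_j$ over $S$ is at most $\Theta_j:=\theta_j(1+\sqrt{2dL})$. This function is nonnegative on $S$, because $Y^j$ is centered. By Markov's inequality, the set
\[
 S'=\{s\in S:\ h_j(s)+\E M_j\le2d\,\Theta_j\text{ for every }j\}
\]
has measure at least $\mu(S)/2$. For $s\in S'$ we have $Y^j_s-Y^j_c\le M_j-\E M_j+2d\,\Theta_j$, so $\E\max_{S'}Y^j\le2d\,\Theta_j$. By \eqref{eq:w}, $w_j(S')\le2\theta_j+4d\,\Theta_j$. Therefore
\[
 \mu(S)\le2\kappa_\mu(\theta)N_\theta(S')\le CL^{d/2}\kappa_\mu(\theta).\qedhere
\]
\end{proof}

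The points $\tau_1,\dots,\tau_d$ have no reason to coincide. The next lemma replaces them by a single point, at the cost of a constant factor in the conditional means.

\begin{lemma}\label{lem:kernel}
There is a Markov kernel $K(x,\cdot)$ with values in $T$ having the following property. If $\eta=(\eta^1,\dots,\eta^d)$ has the law of $\xi$ and $\tau$ is drawn from $K(\eta,\cdot)$, then $\tau$ has law $\mu$ and, for every $j$ and every vector $z$,
\begin{equation}\label{eq:subg}
 \E\Bigl[\exp\Bigl\langle z,\eta^j-\frac{v_j(\tau)}{2d}\Bigr\rangle\Bigm|\tau\Bigr]\le e^{\|z\|^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose an index $j$ uniformly at random, use the coupling $(\xi^j,\tau_j)$ for that block, and draw the other blocks independently. This gives a coupling of $\xi$ with a point $\tau_0$ of law $\mu$ such that $\E[\xi\mid\tau_0]=v(\tau_0)$, where $v=(v_1,\dots,v_d)/d$. In particular $\sum_s\mu(s)v(s)=0$.

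For a family $\ell=(\ell_s)_{s\in T}$ of affine functions, set
\[
 \Lambda(\ell)=\E\log\sum_s\mu(s)e^{\ell_s(\xi)}-\sum_s\mu(s)\,\ell_s\bigl(v(s)/2\bigr).
\]
This quantity does not change when the same affine function is added to every $\ell_s$. To minimize it, we may thus assume that $\sum_s\mu(s)\ell_s=0$. On that subspace, $q(\ell)=\E\max_s\ell_s(\xi)$ is continuous, positively homogeneous, and positive for $\ell\ne0$. Moreover,
\[
 \sum_s\mu(s)\,\ell_s\bigl(v(s)/2\bigr)=\tfrac12\,\E\,\ell_{\tau_0}(\xi)\le\tfrac12q(\ell).
\]
Hence $\Lambda(\ell)\ge\frac12q(\ell)+\log\min_s\mu(s)$, and $\Lambda$ has a global minimizer $\ell$. Put
\[
 K(x,s)=\frac{\mu(s)e^{\ell_s(x)}}{\sum_t\mu(t)e^{\ell_t(x)}} .
\]
The derivatives of $\Lambda$ with respect to the constant and linear parts of $\ell_s$ vanish. This means that $\E K(\eta,s)=\mu(s)$ and $\E[\eta\,K(\eta,s)]=\mu(s)v(s)/2$.

The function $K(\cdot,s)$ is log-concave, and marginals of log-concave functions are log-concave \cite{Pre}. So the function
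\[
 F(z)=\log\E\bigl[e^{\langle z,\eta\rangle}\mid\tau=s\bigr]-\frac{\|z\|^2}2=\log\frac{\E K(\eta+z,s)}{\mu(s)}
\]
is concave. Since $F(0)=0$ and $\nabla F(0)=v(s)/2$, we get $F(z)\le\langle z,v(s)/2\rangle$. Taking $z$ in the $j$th block gives \eqref{eq:subg}.
\end{proof}

We now let the kernel see the path only through a noise of random strength. Fix $\sigma\in(0,1/2]$. Let $a$ be uniform on $[0,\sigma]^d$ and let $\zeta$ be a copy of $\xi$, the three being independent. Put
\[
 \eta^j=a_j\xi^j+\sqrt{1-a_j^2}\,\zeta^j,
\]
and draw $\tau$ from $K(\eta,\cdot)$. \emph{The random measure $\nu$ is the conditional law of $\tau$ given $\xi$.} Let $(a',\eta',\tau')$ be a copy of $(a,\eta,\tau)$, conditionally independent of it given $\xi$. Then $(\tau,\tau')$ has conditional law $\nu\otimes\nu$. Finally, set
\[
 V^j_c(a,s)=m_j(s)+\frac{a_j}{2d}\,g_j(s,c),\qquad V_c=(V^1_c,\dots,V^d_c).
\]

\begin{proposition}\label{prop:rep}
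The point $\tau$ has law $\mu$ and is independent of $a$. For all $c\in T$, $j$ and $\lambda>0$,
\begin{equation}\label{eq:dev}
 \P\Bigl(\bigl|X^j_\tau-Y^j_c-V^j_c(a,\tau)\bigr|>\lambda\,\delta_j(\tau,c)\Bigr)\le2e^{-\lambda^2/2}.
\end{equation}
Let $P$ be the law of $((a,\tau),(a',\tau'))$ and let $P_0$ be the product of its two marginals. If $\cE$ is a union of at most $M$ disjoint measurable rectangles $F\times F'$, then
\begin{equation}\label{eq:transfer}
 P(\cE)\le(Mr^{-d})^{\sigma^2}\bigl(P_0(\cE)+r^d\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Given $a$, the vector $\eta$ is standard Gaussian, which proves the first assertion. We can also write $\xi^j=a_j\eta^j+\sqrt{1-a_j^2}\,\hat\zeta^j$, where $\hat\zeta$ is standard Gaussian and independent of $(a,\eta,\tau)$. By \eqref{eq:subg},
\[
 \E\Bigl[\exp\Bigl\langle z,\xi^j-\frac{a_jv_j(\tau)}{2d}\Bigr\rangle\Bigm|a,\tau\Bigr]\le e^{\|z\|^2/2}.
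\]
Taking $z$ proportional to $y_j(\tau)-y_j(c)$ yields \eqref{eq:dev}.

Given $(a,a')$, the pairs $(\eta^j,\eta'^j)$ are independent, and the $j$th consists of standard Gaussian vectors with correlation $a_ja_j'\le\sigma^2$. Nelson's hypercontractive inequality \cite{Nel}, applied block by block, gives $\E[f(\eta)f'(\eta')\mid a,a']\le\|f\|_p\|f'\|_p$ with $p=1+\sigma^2$. Apply it to $f=K(\cdot,F_a)$ and $f'=K(\cdot,F'_{a'})$, where $F_a$ and $F'_{a'}$ are the sections of $F$ and $F'$. These functions take values in $[0,1]$, so the right-hand side is at most $(\mu(F_a)\mu(F'_{a'}))^{1/p}$. By Jensen's inequality,
\[
 P(F\times F')\le P_0(F\times F')^{1/p}.
\]
For $x\ge0$ and $z\in(0,1]$ we have $x^{1/p}\le z^{-\sigma^2}(x+z)$. Take $z=r^d/M$ and sum over the rectangles.
\end{proof}

\section{Energy of the random measure}\label{sec:energy}

We return to a general compact space $T$. In this section, the constants $C$ depend only on $d$ and $\eps$. The following estimate is the core of the paper. Note that one measure $\nu$ serves for all scales and shapes.

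\begin{proposition}\label{prop:core}
Let $\eps>0$ and let $\mu$ be a probability measure on $T$. There is a coupling of $X$ with a random probability measure $\nu$ on $T$ such that, for all $r\in(0,1/2]$ and $\rho\ge r$,
\begin{equation}\label{eq:core}
 \E\,\nu\otimes\nu\bigl\{(s,t):\ \delta_j(s,t)<\rho_j\text{ and }|X^j_s-X^j_t|<\rho_j\text{ for every }j\bigr\}
 \le Cr^{-\eps}\kappa_\mu(\rho).
\end{equation}
\end{proposition}

\begin{proof}
Since $\eps$ is arbitrary, it is enough to obtain the factor $r^{-(2d+2)\eps}$. Suppose first that $T$ is finite and that $\mu$ charges every point. Let $k=\lceil d/\eps\rceil$, choose $\sigma\in(0,1/2]$ with $\sigma^2d(k+d+3)\le\eps$, and let $\nu$ be the measure of Section~\ref{sec:coupling}. The left-hand side of \eqref{eq:core} is the probability of
\[
 \mathcal A=\bigl\{\delta_j(\tau,\tau')<\rho_j\text{ and }|X^j_\tau-X^j_{\tau'}|<\rho_j\text{ for every }j\bigr\}.
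\]
Put $\Gamma=r^{-\eps}$ and $B(t,\rho)=\{s:\delta_j(s,t)\le\rho_j\text{ for every }j\}$. Call $t$ \emph{light} if $\mu(B(t,\Gamma\rho))<r^d$, and \emph{heavy} otherwise. For a box $Q$, let $Q^*$ be the closed box with the same centre and sides three times as long.

\medskip\noindent\emph{Step 1: light points.}
The metrics $\delta_j$ need not be doubling, so we form the rectangles of \eqref{eq:transfer} by random projection, as in locality-sensitive hashing \cite{DIIM}. Let $Z=(Z^{j,i})_{j\le d,\,i\le k}$ consist of $k$ independent copies of $Y$, independent of everything else. Cover $[-3,3]^{kd}$ by at most $(7/r)^{kd}$ disjoint boxes $Q$ having side $\rho_j$ in direction $(j,i)$. Let
\[
 \cE_Z=\bigcup_Q\{\tau\text{ light},\ Z_\tau\in Q\}\times\{Z_{\tau'}\in Q^*\}.
\]
If $s\in B(t,\rho)$, the event $\{|Z^{j,i}_t|\le3,\ |Z^{j,i}_t-Z^{j,i}_s|\le\rho_j\}$ has probability at least $1/2$ for each $(j,i)$. Hence
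\[
 \P(\mathcal A,\ \tau\text{ light})\le2^{kd}\,\E P(\cE_Z).
\]
If $s\notin B(t,\Gamma\rho)$, then $\delta_j(s,t)>\Gamma\rho_j$ for some $j$. The probability that $|Z^{j,i}_t-Z^{j,i}_s|\le2\rho_j$ for all $i$ is then at most $(2/\Gamma)^k\le2^kr^d$. With the definition of light points, this gives $\E P_0(\cE_Z)\le(1+2^k)r^d$. By \eqref{eq:transfer} and the choice of $\sigma$,
\begin{equation}\label{eq:light}
 \P(\mathcal A,\ \tau\text{ light})\le Cr^{-\eps}r^d.
\end{equation}

\noindent\emph{Step 2: reduction for heavy points.}
Let $\mathcal C$ be a maximal set of heavy points whose balls $B(c,\Gamma\rho)$ are disjoint. It has at most $r^{-d}$ elements. For each heavy point $t$, choose $c(t)\in\mathcal C$ with $t\in B(c(t),2\Gamma\rho)$.

Let $\Omega_0$ be the event that, for all $c\in\mathcal C$ and all $j$,
\[
 \bigl|X^j_\tau-Y^j_c-V^j_c(a,\tau)\bigr|\le\Gamma\delta_j(\tau,c),\qquad
 \bigl|X^j_{\tau'}-Y^j_c-V^j_c(a',\tau')\bigr|\le\Gamma\delta_j(\tau',c),
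\]
and $\sup_T|X^j|+\sup_T|Y^j|\le r^{-d}$. By \eqref{eq:dev} and Markov's inequality,
\[
 \P(\Omega_0^c)\le4d\,r^{-d}e^{-\Gamma^2/2}+d\,r^d\le Cr^d.
\]
Put $R=6\Gamma^2\rho$. On $\mathcal A\cap\Omega_0\cap\{\tau\text{ heavy}\}$ we have, with $c=c(\tau)$,
\[
 \tau'\in B(c,3\Gamma\rho),\qquad
 |V^j_c(a,\tau)-V^j_c(a',\tau')|\le R_j,\qquad
 |V^j_c(a,\tau)|\le r^{-d}+R_j .
\]
Cover the range allowed by the last inequality by at most $(5r^{-d-1})^d$ disjoint boxes $Q$ with sides $R_j$. The event under consideration implies
\[
 \cE=\bigcup_{c\in\mathcal C}\bigcup_Q\{\tau\text{ heavy},\ c(\tau)=c,\ V_c(a,\tau)\in Q\}\times\{\tau'\in B(c,3\Gamma\rho),\ V_c(a',\tau')\in Q^*\}.
\]
This is a union of at most $5^dr^{-d(d+2)}$ disjoint rectangles. By \eqref{eq:transfer},
\begin{equation}\label{eq:heavy}
 \P(\mathcal A,\ \tau\text{ heavy})\le Cr^{-\eps}\bigl(P_0(\cE)+r^d\bigr).
\end{equation}

\noindent\emph{Step 3: the independent model.}
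Under $P_0$, condition on $(a,\tau)$. This fixes $c=c(\tau)$ and $x=V_c(a,\tau)$, and $\cE$ requires that $\tau'\in B(c,3\Gamma\rho)$ and $|V^j_c(a',\tau')-x_j|\le2R_j$ for every $j$. Set
\[
 G_j(s)=\max\bigl(|g_j(s,c)|,\ |m_j(s)-x_j|\bigr).
\]
If $|V^j_c(a',s)-x_j|\le2R_j$ for some $a'$, then $G_j(s)\le2R_j+|g_j(s,c)|$. In that case, either $G_j(s)\le4R_j$ or $|g_j(s,c)|\ge G_j(s)/2$. Since $a'_j$ is uniform on $[0,\sigma]$, it follows that
\[
 \P\bigl(|V^j_c(a',s)-x_j|\le2R_j\bigr)\le C\min\bigl(1,R_j/G_j(s)\bigr).
\]
The $a'_j$ are independent of each other and of $\tau'$. So the conditional probability of $\cE$ is at most
\[
 C\int_{B(c,3\Gamma\rho)}\prod_j\min\bigl(1,R_j/G_j(s)\bigr)\,\mu(ds).
\]
For $\theta\ge R$, Lemma~\ref{lem:ot} gives $\mu\{s\in B(c,3\Gamma\rho):G(s)<\theta\}\le CL^{d/2}\kappa_\mu(\theta)$. By Lemma~\ref{lem:int} and \eqref{eq:kappa},
\[
 P_0(\cE)\le CL^{3d/2}\kappa_\mu(R)\le CL^{3d/2}\Gamma^{2d}\kappa_\mu(\rho).
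\]
Together with \eqref{eq:light}, \eqref{eq:heavy} and $r^d\le\kappa_\mu(\rho)$, this settles the finite case.

\medskip\noindent\emph{Step 4: passage to the limit.}
Let $\pi_n:T\to T$ be a Borel map with finite range that moves each point by at most $1/n$. Let $\mu_n$ be the image of $\mu$ under $\pi_n$. By dominated convergence, $\omega_n:=\max_j\E\sup_t|X^j_t-X^j_{\pi_n(t)}|$ tends to $0$. Since $w_j(\pi_n^{-1}A)\le w_j(A)+2\omega_n$, we have $\kappa_{\mu_n}(\rho)\le3^d\kappa_\mu(\rho)$ as soon as $\rho\ge\omega_n$.

Apply the finite case to $\mu_n$ on its support, and call $\nu_n$ the resulting measure. The laws of $(X,\nu_n)$ are tight in $C(T,\R^d)\times\mathcal P(T)$, because the space $\mathcal P(T)$ of probability measures is compact. Let $(X,\nu)$ be a limit in law along a subsequence. The quantity under the expectation in \eqref{eq:core} is a lower semicontinuous function of $(X,\nu)$, so the bound passes to the limit.
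\end{proof}

The condition on $\delta_j$ is removed by keeping half of the noise in reserve.

\begin{proposition}\label{prop:energy}
Let $\eps>0$ and let $\mu$ be a probability measure on $T$. On a suitable probability space, there are a decomposition $X=\widetilde X+Y'/\sqrt2$ and a random probability measure $\nu$ on $T$, where $Y'$ is a copy of $Y$ independent of $(\widetilde X,\nu)$, such that
\begin{equation}\label{eq:energy}
 \forall r\in(0,1/2];\quad \E\,\nu\otimes\nu\{(s,t):|X_s-X_t|\le r\}\le Cr^{-\eps}\kappa_\mu(r).
\end{equation}
\end{proposition}

\begin{proof}
Let $\widetilde X$ have the law of $m+Y/\sqrt2$. It satisfies our normalization, and its expected oscillations are at least $w_j/3$ by \eqref{eq:w}. Let $\nu$ be given by Proposition~\ref{prop:core} for $\widetilde X$, and take $Y'$ independent of $(\widetilde X,\nu)$. Put
\[
 G_j(s,t)=\max\bigl(\delta_j(s,t)/\sqrt2,\ |\widetilde X^j_s-\widetilde X^j_t|\bigr).
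\]
A Gaussian variable with mean $x$ and standard deviation $\varsigma\ge0$ lies in $[-r,r]$ with probability at most $C\min(1,r/\max(|x|,\varsigma))$. Conditioning on $(\widetilde X,\nu)$, we bound the left-hand side of \eqref{eq:energy} by
\[
 C\,\E\iint\prod_j\min\bigl(1,r/G_j\bigr)\,d\nu\,d\nu .
\]
By \eqref{eq:core}, $\E\,\nu\otimes\nu\{G<\theta\}\le Cr^{-\eps}\kappa_\mu(\theta)$ for every $\theta\ge r$. Lemma~\ref{lem:int} gives \eqref{eq:energy} with an extra factor $(1+L)^d$, which is absorbed by changing $\eps$.
\end{proof}

\section{Fractal dimensions of the graph and images}\label{sec:dim}

We refer to \cite{F03,Mat} for the definitions and basic properties of the dimensions. The results are stated for images. They apply to graphs when $X$ is replaced by $t\mapsto(t,X_t)$.

We begin with box and packing dimensions. Let $n_r(F)$ be the least number of closed cubes of side $r$ that cover $F\subset\R^d$. Its deterministic counterpart is
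\[
 \cN_r(E)=\inf\Bigl\{\sum_iN_r(A_i):E\subset\bigcup_iA_i\Bigr\}.
\]
Set
\[
 \overline B(E)=\limsup_{r\to0}\frac{\log\cN_r(E)}{\log(1/r)},\qquad
 \Pi(E)=\inf\Bigl\{\sup_n\overline B(E_n):E\subset\bigcup_nE_n,\ E_n\text{ compact}\Bigr\}.
\]
These exponents play the role that the dimension profiles of Falconer and Howroyd \cite{FH} play for orthogonal projections.

\begin{theorem}\label{th:box}
Let $X$ be a continuous Gaussian field with independent coordinates, and let $E\subset T$ be compact and nonempty. With probability one,
\[
 \log n_r(X(E))=\log\cN_r(E)+o\bigl(\log(1/r)\bigr)\quad\text{as }r\to0,
\]
which determines the lower and upper box dimensions of $X(E)$. Moreover, $\dimP X(E)=\Pi(E)$ almost surely.
\end{theorem}

\begin{proof}
The set $X(A)$ is covered by at most $\prod_j(1+\diam X^j(A)/r)$ cubes of side $r$. By independence,
\begin{equation}\label{eq:first}
 \E\,n_r(X(A))\le2^dN_r(A)\qquad(r>0).
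\end{equation}
Hence $\E\,n_r(X(E))\le2^d\cN_r(E)$.

Conversely, Lemma~\ref{lem:frostman}(i) provides a measure $\mu$ on $E$ with $\kappa_\mu(r)\le CL^{2d}/\cN_r(E)$. Apply Proposition~\ref{prop:energy} with $E$ in place of $T$. By the Cauchy--Schwarz inequality, $\nu\otimes\nu\{|X_s-X_t|\le r\}\ge1/n_r(X(E))$. Therefore
\[
 \E\bigl[1/n_r(X(E))\bigr]\le CL^{2d}r^{-\eps}/\cN_r(E).
\]
By Markov's inequality and the Borel--Cantelli lemma, $r^{3\eps}\cN_r(E)\le n_r(X(E))\le r^{-\eps}\cN_r(E)$ for all small dyadic $r$, almost surely. Both quantities change by bounded factors between consecutive dyadic scales, so the first statement follows.

It implies $\dimP X(E)\le\Pi(E)$, by countable stability. Now let $\gamma<\Pi(E)$. Let $F$ be the compact set of points of $E$ all of whose compact neighbourhoods $V$ in $E$ satisfy $\Pi(V)>\gamma$. The set $E\setminus F$ is covered by countably many compact sets on which $\Pi\le\gamma$. Hence $F$ is nonempty, and $\overline B(F\cap\overline V)\ge\Pi(F\cap\overline V)>\gamma$ for every open set $V$ meeting $F$. Apply the first statement to these sets, with $V$ in a countable base. Almost surely, every nonempty relatively open subset of $X(F)$ has upper box dimension greater than $\gamma$. Baire's theorem then gives $\dimP X(F)\ge\gamma$ (see \cite[Chapter 3]{F03}).
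\end{proof}

We turn to the Hausdorff dimension.

\begin{theorem}\label{th:haus}
Let $X$ be a continuous Gaussian field with independent coordinates. If $E\subset T$ is compact, then with probability one,
\[
 \dimH X(E)=D(E).
\]
If $E$ is a Borel set, then with probability one, $\dimH X(E)=\sup\{D(F):F\subset E\text{ compact}\}$.
\end{theorem}

\begin{proof}
Let $E$ be compact. By \eqref{eq:first}, the expected $\gamma$-dimensional Hausdorff content of $X(E)$ is at most $C\cM^\gamma(E)$. This gives $\dimH X(E)\le D(E)$ almost surely.

Let $0<\gamma<D(E)$ and $0<\eps<\gamma/2$. By Lemma~\ref{lem:frostman}(ii), there is a measure $\mu$ on $E$ with $\kappa_\mu(r)\le Cr^\gamma$ for all $r\le1/2$. Let $\nu$ be given by Proposition~\ref{prop:energy}, applied on $E$. Summing \eqref{eq:energy} over dyadic scales, we obtain
\[
 \E\iint\frac{\nu(ds)\,\nu(dt)}{|X_s-X_t|^{\gamma-2\eps}}<\infty .
\]
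Thus $X(E)$ almost surely carries a probability measure of finite $(\gamma-2\eps)$-energy. Letting $\eps\to0$ and $\gamma\to D(E)$ proves the first statement.

If $E$ is Borel, the lower bound follows from the compact case. For the upper bound, let $\gamma$ exceed the supremum. Consider the Borel set
\[
 \mathcal R=\Bigl\{(f,\nu)\in C(T,\R^d)\times\mathcal P(T):\ \nu(E)=1,\ \iint|f(s)-f(t)|^{-\gamma}d\nu\,d\nu<\infty\Bigr\},
\]
and let $\mathcal R_0$ be its projection on the first factor. If $\dimH f(E)>\gamma$, the analytic set $f(E)$ carries a measure of finite $\gamma$-energy, which can be lifted to $E$. Hence $f\in\mathcal R_0$.

By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, $\mathcal R$ has a universally measurable section $f\mapsto\nu_f$ defined on $\mathcal R_0$. Suppose that $\P(X\in\mathcal R_0)>0$. Then the measure $\E[\nu_X;X\in\mathcal R_0]$ charges some compact set $F\subset E$. With positive probability $\nu_X(F)>0$, and so $\dimH X(F)\ge\gamma$. This contradicts $D(F)<\gamma$.
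\end{proof}

The second statement also covers Borel drifts. For a bounded Borel function $f$, apply it to the continuous field $(t,y)\mapsto X_t+y$ and to the graph of $f$ over $E$. Unbounded drifts follow by countable stability.

The formulas are purely metric. Let $\chi$ be a standard normal variable independent of $Y^j$. The centered process $Y^j+\chi m_j$ has canonical metric $\varrho_j$. By \eqref{eq:w}, its expected oscillation on $A$ is comparable to $w_j(A)$, with universal constants. By the majorizing measure theorem \cite{Tal}, $w_j(A)$ may thus be replaced by Talagrand's functional $\gamma_2(A,\varrho_j)$. The same remark gives a comparison principle.

\begin{corollary}\label{cor:comp}
Let $X$ and $X'$ be continuous Gaussian fields on $T$ with values in $\R^d$ and independent coordinates. Suppose that
\[
 \forall j,\ \forall s,t\in T;\quad \|X^j_s-X^j_t\|_{L^2}\le C\,\|X'^j_s-X'^j_t\|_{L^2}.
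\]
Then $\dimH X(E)\le\dimH X'(E)$ almost surely, for every Borel set $E$. For compact $E$, the same holds for the packing dimension and for the lower and upper box dimensions.
\end{corollary}

\begin{proof}
The Sudakov--Fernique inequality says that the expected supremum of a centered Gaussian process increases with its canonical metric. Applied to $Y^j+\chi m_j$ and $C(Y'^j+\chi m'_j)$, it gives $w_j\le C'w'_j$. Hence $N_r\le C''N'_r$, and Theorems~\ref{th:box} and~\ref{th:haus} conclude the proof.
\end{proof}

When every $(T,\delta_j)$ has finite box dimension, Dudley's entropy bound shows that $w_j(A)$ exceeds the $\varrho_j$-diameter of $A$ by at most a logarithmic factor. In that case, $w_j$ can be replaced by this diameter in both theorems. This is the situation in the first example.

\begin{example}\label{ex:mbm}
Let $X$ be an mBm with a continuous Hurst function $H$. Let $I$ be a small compact interval around $t\ne0$, and let $h_-$ and $h_+$ be the minimum and maximum of $H$ on $I$. Herbin's estimate of the increments \cite{Her}, which is also the one used in \cite{Bal}, gives on $I$
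\[
 c\bigl(|u-v|^{h_+}+|H(u)-H(v)|\bigr)\le\|X_u-X_v\|_{L^2}\le C\bigl(|u-v|^{h_-}+|H(u)-H(v)|\bigr).
\]
The outer terms are comparable to the $L^2$ distances of $B^{h_+}+H$ and $B^{h_-}+H$, where $B^h$ denotes an fBm. By Corollary~\ref{cor:comp}, the dimensions of the graph and images of $X$ lie between those of two fBms having the Hurst function as their drift. As $I$ shrinks, the formula of Peres and Sousi therefore turns into \eqref{eq:bal}.
\end{example}

For stationary increments, the infimum over coverings can be computed.

\begin{proposition}\label{prop:stat}
Let $X$ be a non-constant, centered, continuous real Gaussian process on $\R$ with stationary increments. Let $\omega(h)=\E\diam X([0,h])$. With probability one,
\[
 \dimH\gr(X,[0,1])=2-\limsup_{h\to0}\frac{\log\omega(h)}{\log h}.
\]
\end{proposition}

\begin{proof}
Call $\overline H$ the upper limit. Since $\omega$ is subadditive, $\omega(h)\ge ch$ for $h\le1$, and so $\overline H\le1$. Covering $[0,1]$ by intervals of length $h$ and taking $r=h$ in \eqref{eq:def} gives $\cM^\gamma([0,1])\le Ch^{\gamma-2}\omega(h)$ for the graph. This proves the upper bound. For the lower bound we may assume that $\overline H<1$.

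Let $A\subset[0,1]$ be compact, with diameter $\ell$ and positive Lebesgue measure. By stationarity, assume that $A\subset[0,\ell]$. Put $w=\E\diam X(A)$, $k=\ell/\Leb(A)$ and $u=\max_{0\le x\le\ell}\delta(0,x)$. For $z>2w$, choose $x_i\in[0,\ell]$ with $\delta(0,x_i)=iz$, for $0\le i\le u/z$. The sets $A+x_i$ are disjoint. Indeed, $s+x_i=s'+x_{i'}$ with $s,s'\in A$ and $i\neq i'$ would give $z\le\delta(x_i,x_{i'})=\delta(s,s')\le2w$. They all lie in $[0,2\ell]$, so $u/z\le2k$. Hence $u\le4kw$.

The translates $A+x$, $x\in[-\ell,\ell]$, weighted by $dx/\Leb(A)$, cover each point of $[0,\ell]$ with weight one. Their total weight is $2k$, and $\delta(0,\cdot)\le2u$ on all of them. By Lemma~\ref{lem:union},
\[
 \omega(\ell)\le w+4u(1+\log2k)\le Cwk\log2k .
\]
Fix $H'\in(\overline H,1)$ and $\beta\in(0,1)$. Then $\omega(\ell)\ge c\ell^{H'}$ and $k\log2k\le Ck^{1/\beta}$, whence
\[
 \Leb(A)\le C\ell\,(w\ell^{-H'})^\beta\le C\max(\ell,w)\min(\ell,w)^{\beta(1-H')}.
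\]
The last inequality is checked separately for $w\ge\ell$ and $w<\ell$. It says that $\Leb(A)\le C\varphi^\gamma(A)$ with $\gamma=1+\beta(1-H')$. So $\cM^{\gamma'}([0,1])>0$ for all $\gamma'\le\gamma$. Let $\beta\to1$ and $H'\to\overline H$, and apply Theorem~\ref{th:haus}.
\end{proof}

The second example shows that expected oscillations cannot be replaced by standard deviations in general, and that the random measure of Section~\ref{sec:coupling} cannot be replaced by a deterministic one.

\begin{example}\label{ex:stat}
Let $S_1,S_2,\dots$ be independent stationary centered Gaussian processes with covariance $\sin(\pi t)/(\pi t)$. Their values at the integers are independent, and $\E\sup_{[0,R]}|S_n|\le C\sqrt{\log R}$ for $R\ge2$. Put $c_n=n^{-2}(\log1/\ell_n)^{-1/2}$, where $\ell_1=1/4$ and $\ell_{n+1}\le\ell_n/4$ is so small that $c_{n+1}\le\ell_n^n$. The series
\[
 X_t=\sum_{n\ge1}c_nS_n(t/\ell_n)
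\]
converges locally uniformly and defines a continuous stationary process. If $h\ge\ell_n^{1/2}$, the $n$th term alone gives $\omega(h)\ge cn^{-2}$. Since $\ell_n\le4^{-n}$, we get $\omega(h)\ge c/\log^2(1/h)$ for small $h$. By Proposition~\ref{prop:stat}, the graph has dimension $2$.

On the other hand, let $h_n=\ell_n^n$. Splitting the series after its $n$th term shows that $\delta(s,t)\le Ch_n^{1-1/n}$ when $|s-t|\le h_n$. Let $t_n$ be the largest multiple of $h_n$ not exceeding $t$. Then $\P(|X_t-X_{t_n}|>h_n^{1-2/n})\le C\ell_n^2$, which is summable. Let $\mu$ be any deterministic probability measure on $[0,1]$. Almost surely, for $\mu$-almost every $t$ and all large $n$, the point $(t,X_t)$ lies in a union of $Ch_n^{-1-2/n}$ squares of side $h_n$ that does not depend on $t$. The lift of $\mu$ to the graph is therefore carried by a set of dimension at most $1$.
\end{example}

The same random measure gives the dimension of level sets. No local nondeterminism is needed, only a weak lower bound on the increments.

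\begin{theorem}\label{th:level}
Let $X$ be a continuous Gaussian field with independent coordinates on a compact set $T\subset\R^N$. Suppose that $\delta_j(s,t)\ge c|s-t|$ for all $j,s,t$ and some $c>0$. Let $D_0$ be the almost sure value of $\dimH\gr(X,T)$. If $D_0>d$, then with probability one,
\[
 \esssup_{x\in\R^d}\ \dimH X^{-1}(\{x\})=D_0-d ,
\]
where the essential supremum refers to Lebesgue measure.
\end{theorem}

\begin{proof}
The upper bound holds for the slices of any set \cite[Theorem 7.7]{Mat}. Let $d<\gamma<D_0$ and $0<\beta<\gamma-d$. Apply Lemma~\ref{lem:frostman}(ii) and Proposition~\ref{prop:energy} to the field $(t,X_t)$. We obtain a random measure $\nu$ with
\[
 \forall\ell>0;\quad \E\,\nu\otimes\nu\{|s-t|\le\ell,\ |X_s-X_t|\le\ell\}\le C\ell^\gamma .
\]

Let $Z$ be a real Gaussian variable with standard deviation at least $c'\ell$, and let $|z|\le\ell$. On the interval of length $\ell$ that starts at $z$ and points towards the mean, the density of $Z$ is at least $e^{-1/(2c'^2)}$ times its value at $z$. Hence $\P(|Z|\le u)\le C(u/\ell)\P(|Z|\le2\ell)$ for $u\le\ell$. We apply this to each coordinate of $X_s-X_t$, conditionally on $(\widetilde X,\nu)$, and get
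\[
 \E\,\nu\otimes\nu\{\ell<|s-t|\le2\ell,\ |X_s-X_t|\le u\}\le Cu^d\ell^{\gamma-d}\qquad(u\le\ell).
\]
Summing over dyadic values of $\ell$ shows that the variables
\[
 J_n=2^{nd}\iint_{\{|X_s-X_t|\le2^{-n}\}}\max(|s-t|,2^{-n})^{-\beta}\,\nu(ds)\,\nu(dt)
\]
have bounded expectations. So $\liminf J_n<\infty$ almost surely.

Fix such a realization. Let $\lambda$ be the image of $\nu$ under $X$, and let $\nu_x$ be the conditional measure on $X^{-1}(\{x\})$. Let $Q_n(x)$ be the dyadic cube of side $2^{-n}$ containing $x$. By martingale convergence, for $\lambda$-almost every $x$, the measures $\nu(\,\cdot\mid X\in Q_n(x))$ converge weakly to $\nu_x$, and $2^{nd}\lambda(Q_n(x))$ converges to some $f(x)\in(0,\infty]$. By Fatou's lemma and the lower semicontinuity of the energy,
\[
 \int f(x)\iint|s-t|^{-\beta}\,\nu_x(ds)\,\nu_x(dt)\,\lambda(dx)\le\liminf_nJ_n<\infty .
\]
Thus $f$ is finite $\lambda$-almost everywhere, which means that $\lambda$ is absolutely continuous. Furthermore, $\dimH X^{-1}(\{x\})\ge\beta$ for $\lambda$-almost every $x$, hence on a set of positive Lebesgue measure. Let $\beta\to D_0-d$.
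\end{proof}

The hypotheses hold for the mBm of Example~\ref{ex:mbm} on the interval $I$. As $I$ shrinks to $t$, the essential supremum tends to $H(t)(\Delta(t)-1)$. This answers, for Lebesgue-typical levels, the question raised in \cite[Section 4]{Bal}.

We end with the one hypothesis that remains in Theorems~\ref{th:box} and~\ref{th:haus}. It is void for the image and the graph of a real process, but for vector fields it cannot be dropped. Let $X_t=\xi\times t$ be the cross product of a standard Gaussian vector of $\R^3$ with $t\in[0,1]^3$. The image lies in a plane. Yet $\Leb(A)\le Cw_1(A)w_2(A)w_3(A)$ for every Borel set $A$, so $D([0,1]^3)=3$.

Finding the right formula for dependent coordinates is an open problem, and probably a hard one. For $X_{(p,v)}=p+\chi v$, with a single real Gaussian variable $\chi$, the images are the horizontal slices of a union of lines in $\R^{d+1}$. The validity of \eqref{eq:main} for these fields would imply the Kakeya conjecture for compact families of lines.

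\section{Appendix: a few covering properties}\label{sec:app}

We keep the notation and the normalization of Section~\ref{sec:coupling}. The first lemma sums over the shapes of boxes.

\begin{lemma}\label{lem:int}
Let $\rho\ge r$, and let $G_1,\dots,G_d$ be nonnegative functions on a space with a finite measure $\pi$. Suppose that $\pi\{G<\theta\}\le\Lambda\kappa_\mu(\theta)$ for every $\theta\ge\rho$. Then
\[
 \int\prod_j\min(1,\rho_j/G_j)\,d\pi\le\Lambda(1+L)^d\kappa_\mu(\rho).
\]
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_d$ be independent and uniform on $(0,1)$, and put $\theta_j=\rho_j/U_j$. The integral equals $\E\,\pi\{G<\theta\}$. By \eqref{eq:kappa}, $\kappa_\mu(\theta)\le\kappa_\mu(\rho)\prod_j\min(1/U_j,1/r)$. Each factor has expectation $1+L$.
\end{proof}

The next lemma bounds the expected supremum on a set that is covered in a weighted sense.

\begin{lemma}\label{lem:union}
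Let $(A_x)$ be a measurable family of sets, and let $\pi$ be a measure of finite total mass $W$ on the indices. Suppose that $\E\sup_{A_x}Y^j\le b$ and that $\delta_j(\cdot,c)\le u$ on $A_x$, for every $x$. If $S$ is nonempty and $\pi\{x:t\in A_x\}\ge1$ for all $t\in S$, then
\[
 \E\sup_SY^j\le b+u(1+\log W).
\]
\end{lemma}

\begin{proof}
Let $M_x=\sup_{A_x}(Y^j-Y^j_c)$. For $t\in S$, we have $e^{(Y^j_t-Y^j_c)/u}\le\int e^{M_x/u}\,\pi(dx)$. By \eqref{eq:conc}, the right-hand side has expectation at most $We^{b/u+1/2}$. Jensen's inequality concludes the proof.
\end{proof}

As a consequence, weighted covers are no more efficient than ordinary ones, up to logarithms.

\begin{lemma}\label{lem:round}
Let $(A_i)$ be a finite family of sets with weights $c_i\ge0$, and let $S=\{t:\sum_ic_i\mathbf 1_{A_i}(t)\ge1\}$. Then
\[
 \cN_r(S)\le CL^{2d}\sum_ic_iN_r(A_i),
\]
where $C$ depends only on $d$.
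\end{lemma}

\begin{proof}
Let $W$ be the last sum. Since $\cN_r(S)\le N_r(T)\le r^{-d}$, we may assume that $W\le r^{-d}$. Define the \emph{shape} of $A_i$ to be the vector $\rho$ such that $\rho_j$ is the least number of the form $2^pr$, $p\ge0$, with $\rho_j\ge w_j(A_i)$. Then $\prod_j(\rho_j/r)\le2^dN_r(A_i)$, and the number $n_0$ of possible shapes is at most $CL^d$. Let $W_\rho$ be the total weight of the sets of shape $\rho$. Let $S_\rho$ consist of the points that these sets cover with weight at least $1/n_0$. The sets $S_\rho$ cover $S$.

Fix $\rho$. Choose a maximal set $\mathcal C\subset S_\rho$ such that any two of its points satisfy $\varrho_j>2\rho_j$ for some $j$. No set of shape $\rho$ contains two points of $\mathcal C$, so $\#\mathcal C\le n_0W_\rho$. By maximality, $S_\rho$ is the union of the sets
\[
 S_c=\{t\in S_\rho:\varrho_j(t,c)\le2\rho_j\text{ for every }j\},\qquad c\in\mathcal C .
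\]
Apply Lemma~\ref{lem:union} to the sets $A_i$ of shape $\rho$ that meet $S_c$, with weights $n_0c_i$, $b=\rho_j$ and $u=4\rho_j$. Since $n_0W_\rho\le n_0r^{-d}$, we get $\E\sup_{S_c}Y^j\le CL\rho_j$. Also $\diam m_j(S_c)\le4\rho_j$. Hence $w_j(S_c)\le CL\rho_j$, and
\[
 \cN_r(S)\le\sum_\rho n_0W_\rho\,(CL)^d\prod_j\frac{\rho_j}r\le CL^{2d}W .\qedhere
\]
\end{proof}

We finish with the version of Frostman's lemma used in Section~\ref{sec:dim}. The duality argument is that of Howroyd \cite{How}.

\begin{lemma}\label{lem:frostman}
Let $E\subset T$ be compact and nonempty.
\begin{enumerate}
\item[(i)] For every $r\in(0,1/2]$, there is a probability measure $\mu$ on $E$ with $\kappa_\mu(r)\le CL^{2d}/\cN_r(E)$, where $C$ depends only on $d$.
\item[(ii)] If $0<\gamma<D(E)$, there are a probability measure $\mu$ on $E$ and a constant $C$ such that $\kappa_\mu(r)\le Cr^\gamma$ for all $r\in(0,1/2]$.
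\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(A)=N_r(A)$ in case (i), and $\psi(A)=\inf_{n\ge1}2^{-n\gamma}N_{2^{-n}}(A)$ in case (ii). By the continuity of the paths, $\psi(A)$ is the infimum of $\psi(V)$ over the open sets $V$ containing $\overline A$. For $f\in C(E)$, set
\[
 p(f)=\inf\Bigl\{\sum_ic_i\psi(A_i):\ c_i\ge0,\ \sum_ic_i\mathbf 1_{A_i}\ge f\text{ on }E\Bigr\},
\]
where the families are finite. The functional $p$ is sublinear and nonnegative, and it vanishes on nonpositive functions. By the Hahn--Banach and Riesz theorems, there is a measure $\mu_0$ on $E$ of total mass $p(1)$ such that $\int f\,d\mu_0\le p(f)$ for all $f$. Urysohn's lemma gives $\mu_0(A)\le\psi(A)$ for every Borel set $A$. It remains to bound $p(1)$ from below, and to take $\mu=\mu_0/p(1)$.

In case (i), Lemma~\ref{lem:round} gives $\cN_r(E)\le CL^{2d}p(1)$.

In case (ii), fix $\gamma'\in(\gamma,D(E))$. Consider a finite family with $\sum_ic_i\mathbf 1_{A_i}\ge1$ on $E$, together with any integers $n_i\ge1$. Put
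\[
 W_n=\sum_{i:\,n_i=n}c_iN_{2^{-n}}(A_i),\qquad
 S_n=\Bigl\{t:\sum_{i:\,n_i=n}c_i\mathbf 1_{A_i}(t)\ge\frac1{2n^2}\Bigr\}.
\]
The sets $S_n$ cover $E$, because $\sum_n1/(2n^2)<1$. By Lemma~\ref{lem:round},
\[
 \cM^{\gamma'}(E)\le\sum_n2^{-n\gamma'}\cN_{2^{-n}}(S_n)\le C\sum_nn^{2d+2}2^{-n\gamma'}W_n\le C\sum_n2^{-n\gamma}W_n .
\]
Taking the infimum yields $p(1)\ge c\,\cM^{\gamma'}(E)>0$. This gives the bound for dyadic $r$, and the monotonicity of $\kappa_\mu$ extends it to all $r\le1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adl} R.~J. Adler. Hausdorff dimension and Gaussian fields. \emph{Ann. Probab.}, 5:145--151, 1977.

\bibitem{Bal} P.~Balan\c ca. Some sample path properties of multifractional Brownian motion. \emph{Stochastic Process. Appl.}, 125:3823--3850, 2015. arXiv:1408.0317.

\bibitem{CPS} P.~H.~A. Charmoy, Y.~Peres, and P.~Sousi. Minkowski dimension of Brownian motion with drift. \emph{J. Fractal Geom.}, 1:153--176, 2014.

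\bibitem{Cuz} J.~Cuzick. Some local properties of Gaussian vector fields. \emph{Ann. Probab.}, 6:984--994, 1978.

\bibitem{DIIM} M.~Datar, N.~Immorlica, P.~Indyk, and V.~S. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. In \emph{Proc. 20th Symposium on Computational Geometry}, pages 253--262, 2004.

\bibitem{EH} M.~Erraoui and Y.~Hakiki. Images of fractional Brownian motion with deterministic drift: positive Lebesgue measure and non-empty interior. arXiv:2112.02055, 2021.

\bibitem{F88} K.~J. Falconer. The Hausdorff dimension of self-affine fractals. \emph{Math. Proc. Cambridge Philos. Soc.}, 103:339--350, 1988.

\bibitem{F03} K.~J. Falconer. \emph{Fractal Geometry}. Wiley, second edition, 2003.

\bibitem{FH} K.~J. Falconer and J.~D. Howroyd. Packing dimensions of projections and dimension profiles. \emph{Math. Proc. Cambridge Philos. Soc.}, 121:269--286, 1997.

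\bibitem{Fer} X.~Fernique. \'Evaluations de processus gaussiens compos\'es. In \emph{Probability in Banach Spaces}, Lecture Notes in Math. 526, pages 67--83. Springer, 1976.

\bibitem{HV} Y.~Hakiki and F.~Viens. Irregularity scales for Gaussian processes: Hausdorff dimensions and hitting probabilities. Preprint, 2023.

\bibitem{Her} E.~Herbin. From $N$ parameter fractional Brownian motions to $N$ parameter multifractional Brownian motions. \emph{Rocky Mountain J. Math.}, 36:1249--1284, 2006.

\bibitem{HAB} E.~Herbin, B.~Arras, and G.~Barruel. From almost sure local regularity to almost sure Hausdorff dimension for Gaussian fields. \emph{ESAIM Probab. Stat.}, 18:418--440, 2014.

\bibitem{How} J.~D. Howroyd. On dimension and on the existence of sets of finite positive Hausdorff measure. \emph{Proc. London Math. Soc.}, 70:581--604, 1995.

\bibitem{HST} D.~M. Hua, A.~Song, and S.~Tudose. On Talagrand's convexity conjecture. Preprint, 2026.

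\bibitem{Kah} J.-P. Kahane. \emph{Some Random Series of Functions}. Cambridge University Press, second edition, 1985.

\bibitem{Kec} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Led} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Nel} E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.}, 12:211--227, 1973.

\bibitem{Ore} S.~Orey. Gaussian sample functions and the Hausdorff dimension of level crossings. \emph{Z. Wahrsch. Verw. Gebiete}, 15:249--256, 1970.

\bibitem{PLV} R.~F. Peltier and J.~L\'evy V\'ehel. Multifractional Brownian motion: definition and preliminary results. Rapport de recherche INRIA 2645, 1995.

\bibitem{PS} Y.~Peres and P.~Sousi. Dimension of fractional Brownian motion with variable drift. \emph{Probab. Theory Related Fields}, 165:771--794, 2016.

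\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{Tal} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, second edition, 2021.

\bibitem{Tay} S.~J. Taylor. The $\alpha$-dimensional measure of the graph and set of zeros of a Brownian path. \emph{Proc. Cambridge Philos. Soc.}, 51:265--274, 1955.

\bibitem{Vil} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{X95} Y.~Xiao. Dimension results for Gaussian vector fields and index-$\alpha$ stable fields. \emph{Ann. Probab.}, 23:273--291, 1995.

\bibitem{X97} Y.~Xiao. Packing dimension of the image of fractional Brownian motion. \emph{Statist. Probab. Lett.}, 33:379--387, 1997.

\bibitem{X09} Y.~Xiao. Sample path properties of anisotropic Gaussian random fields. In \emph{A Minicourse on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1962, pages 145--212. Springer, 2009.

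\end{thebibliography}

\end{document}
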